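\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\D}{\mathfrak d}
\newcommand{\N}{\mathcal N}
\newcommand{\I}{\mathcal I}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Span}{span}

\title[Rigidity of the Suslov Problem]{Reducing Multipliers of Quasi-Chaplygin Systems and Rigidity of the Suslov Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fedorov and Jovanovi\'c found a Chaplygin reducing multiplier for the $n$-dimensional Suslov problem with a block-diagonal inertia operator. We replace their hypothesis by a necessary and sufficient one, extend the result to all spaces of constant curvature, and prove a converse. Among the left-invariant nonholonomic systems with bracket-generating constraints that reduce to a pseudo-Riemannian homogeneous space, these are the only ones with a multiplier that is not locally a multiple of a character of the group. For a rigid body in $\R^n$ we list all constraints complementary to $so(n-1)$ and all inertia operators that admit a multiplier. Apart from the Suslov constraints and holonomic ones for $n=4$, the list contains only an octonionic family on $SO(8)$.
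\end{abstract}

\maketitle

\section{Introduction}

We first recall the systems to be studied and the notion of a reducing multiplier.

\subsection*{LL Systems}

Let $G$ be a connected Lie group, $H$ a closed subgroup, and
$$
\g=\h\oplus\D,\qquad k=\dim\D\ge2,
$$
a decomposition of the Lie algebra as a vector space. Let $Q=H\backslash G$ be the space of cosets $Hg$, with base point $o=H$. An inertia operator $\I$ defines a positive definite scalar product $(\xi,\eta)=\langle\I\xi,\eta\rangle$ on $\g$. We consider the nonholonomic system with the Lagrangian and the constraints
$$
l=\tfrac12(\omega,\omega)-v(Hg),\qquad \omega=g^{-1}\dot g\in\D .
$$
Its kinetic energy and constraints are both left-invariant, whence the name {\it LL system}.

The right action of $G$ on $Q$ has the generators $X_\zeta$, $\zeta\in\g$, with $[X_\xi,X_\eta]=X_{[\xi,\eta]}$. The Euler--Poincar\'e--Suslov equations (see \cite{FeKo,FeZe}) reduce to the following system on $Q\times\D$:
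\begin{equation}\label{red}
\dot q=X_\omega(q),\qquad (\dot\omega,\eta)=(E(\omega),\eta)-X_\eta v,\quad \eta\in\D .
\end{equation}
Here the quadratic map $E:\D\to\D$ is defined by $(E(\omega),\eta)=(\omega,[\omega,\eta])$.

Unless stated otherwise, we assume that {\it $Q$ carries a $G$-invariant pseudo-Riemannian metric $m$}. This is automatic when $H$ is compact. The metric $m$ is unrelated to the kinetic energy.

Fix bases of $\D$ and $\g/\h$ and put
$$
A(g):\D\to\g/\h,\qquad A(g)\xi=\Ad_g\xi \bmod\h,\qquad \Delta(g)=\det A(g).
$$
Then $|\Delta|$ is a function on $Q$, proportional to the $m$-volume spanned by $X_{\xi_1},\dots,X_{\xi_k}$ for a basis $\xi_i$ of $\D$. Outside the set $S=\{\Delta=0\}$ these fields form a frame, and the constraints define a principal connection on $G\to Q$. Thus the system is {\it quasi-Chaplygin} in the sense of Fedorov and Jovanovi\'c \cite{FeJo}. It is a generalized Chaplygin system if $S=\emptyset$.

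\subsection*{Reducing Multiplier}

On $Q\setminus S$ define one-forms $\theta_\xi$ by
$$
\theta_\xi(X_\eta)=(\xi,\eta),\qquad \xi,\eta\in\D .
$$
The momentum of the reduced system is $\theta_\omega\in T_q^*Q$. Let $\N$ be a smooth nonvanishing function on a nonempty connected open set $O\subset Q\setminus S$. It is a {\it reducing multiplier} \cite{Ch} if, in the time $d\tau=\N dt$ and the variables $q$, $p=\N\theta_\omega$, the system (\ref{red}) is canonical with the Hamiltonian $h=\frac12(\omega,\omega)+v$. The set $O$ may be arbitrarily small.

The Suslov problem corresponds to $G=SO(n)$, $H=SO(n-1)$ and $\D=E_n\wedge\R^n$, where $E_1,\dots,E_n$ is the standard basis. The main result of \cite{FeJo} (Theorem 3 there) says that $\N=q_n$ is a multiplier on $S^{n-1}\setminus\{q_n=0\}$, provided that $\I$ preserves the splitting $so(n)=so(n-1)\oplus\D$. General LL systems are introduced in \cite{FeJo} as quasi-Chaplygin systems, but their multipliers are not studied.

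Later work gave criteria that apply to a given Chaplygin system. Fernandez, Mestdag and Bloch \cite{FMB} wrote differential equations for the multiplier. Garc\'{\i}a-Naranjo \cite{GN} and Garc\'{\i}a-Naranjo and Marrero \cite{GNM} found the sufficient condition of $\phi$-simplicity, which Dragovi\'c, Gaji\'c and Jovanovi\'c \cite{DGJ} extended to systems with gyroscopic forces. Belrhazi and Mestdag \cite{BM} gave a more general criterion and an example showing that $\phi$-simplicity is not necessary. To our knowledge, it has not been determined which triples $(G,H,\D)$ and which inertia operators satisfy these criteria. We address that question. We consider only Chaplygin's method; other Hamiltonian descriptions of the Suslov problem for $n=3$ are given in \cite{BKM,Ts}.

\subsection*{Contents of the Paper}

Section 2 contains the equation for the multiplier. In Section 3 we define systems of Suslov type over all spaces of constant curvature and find exactly when they have a multiplier (Theorem \ref{suslov}). This contains the theorem of \cite{FeJo}. The main result, Theorem \ref{main}, is the converse, proved in Section 4 by a study of the complex zeros of $\Delta$. In particular, for compact $G$ and $S\neq\emptyset$, a multiplier can exist only over a sphere or a real projective space, and only for the Suslov constraints. In Section 5 we obtain the complete list for the rigid body in $\R^n$ (Theorem \ref{body}).

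\section{Equation for the Multiplier}

Define $c_q:\Lambda^2\D\to\D$, $q\in Q\setminus S$, by $[X_\xi,X_\eta](q)=X_{c_q(\xi,\eta)}(q)$. The first lemma is the known criterion (cf. \cite{FMB,DGJ,BM}), written in the frame $X_\xi$.

\begin{lem}\label{criterion}
Let $\phi=\ln|\N|$. For any potential $v$, the function $\N$ is a multiplier if and only if
\begin{equation}\label{form}
L_{X_\omega}\theta_\omega+(X_\omega\phi)\,\theta_\omega+\theta_{E(\omega)}=(\omega,\omega)\,d\phi
\end{equation}
for all $\omega\in\D$. Equivalently, for all $\omega,\eta\in\D$,
\begin{equation}\label{frame}
(\omega,\eta)X_\omega\phi-(\omega,\omega)X_\eta\phi=(\omega,c(\omega,\eta))-(E(\omega),\eta).
\end{equation}
\end{lem}

\begin{proof}
Put $\vartheta_\xi=\N\theta_\xi$. The Liouville form $p\,dq$ is $\Theta=\vartheta_\omega$, regarded as a form on $O\times\D$. If $Z$ is the vector field (\ref{red}), then $\N$ is a multiplier exactly when $i_Zd\Theta=-\N dh$. We have
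$$
i_Zd\Theta=\vartheta_{\dot\omega}-\N(\omega,d\omega)+i_{X_\omega}d\vartheta_\omega,
\qquad \vartheta_{\dot\omega}=\vartheta_{E(\omega)}-\N dv,
$$
where $d\vartheta_\omega$ is computed with $\omega$ fixed. So the condition is
$$
i_{X_\omega}d\vartheta_\omega+\vartheta_{E(\omega)}=0 .
$$
Cartan's formula and $\vartheta_\omega(X_\omega)=\N(\omega,\omega)$ turn it into (\ref{form}). Evaluation on $X_\eta$ turns it into (\ref{frame}).
\end{proof}

Let $\mathfrak k$ be the Lie algebra of vector fields generated by $X_\xi$, $\xi\in\D$.

\begin{lem}\label{character}
{\rm (i)} Let $f$ be a function on $O$ such that $X_\eta f$ is constant for every $\eta\in\D$. Then $Xf$ is constant for every $X\in\mathfrak k$. It is zero if $X\in[\mathfrak k,\mathfrak k]$ or if $X$ vanishes at a point of $O$.

{\rm (ii)} If $\N$ is a multiplier, then {\rm (i)} applies to $\psi=(k-1)\ln|\N|-\ln|\Delta|$.
\end{lem}

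\begin{proof}
If $Xf$ and $X'f$ are constant, then $[X,X']f=0$. This gives (i).

The fields $X_\eta$ preserve the $m$-volume, so $X_\eta\ln|\Delta|=\tr c(\eta,\cdot)$. Summing (\ref{frame}) over an orthonormal basis $\omega=\xi_1,\dots,\xi_k$ of $\D$, we get
$$
(k-1)X_\eta\phi=X_\eta\ln|\Delta|+\sum_i(E(\xi_i),\eta),
$$
which gives (ii).
\end{proof}

Part (ii) reflects the known relation between the multiplier and the invariant measure \cite{CCLM}.

\section{Systems of Suslov Type}

\subsection*{Spaces of Constant Curvature}

Suppose that $m$ has constant curvature $K$. We recall the standard description of its Killing fields, passing to the universal covering of $Q$ if necessary. The solutions of $\operatorname{Hess}u=-Ku\,m$ form a space $W$ of dimension $k+1$, and a solution is determined by arbitrary data $u(q)$, $\nabla u(q)$ at one point. On a sphere $W$ consists of the linear functions, and on a flat space of the affine functions. The expression
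$$
b(u,w)=m(\nabla u,\nabla w)+Kuw
$$
is constant on $Q$ and defines a symmetric form on $W$. The algebra of Killing fields is $\Lambda^2W$, where
$$
X_{u\wedge w}=u\nabla w-w\nabla u .
$$
It acts on $W$ by $X_{u\wedge w}z=b(w,z)u-b(u,z)w$, and its bracket is the induced action on $\Lambda^2W$. In particular,
\begin{equation}\label{bracket}
[x\wedge u,x\wedge w]=b(x,u)\,x\wedge w-b(x,w)\,x\wedge u-b(x,x)\,u\wedge w .
\end{equation}
So $x\wedge W$ is a subalgebra if $b(x,x)=0$, and generates $\Lambda^2W$ otherwise.

\begin{definition}
An LL system is of {\it Suslov type} if $Q$ has constant curvature, the fields $X_\zeta$, $\zeta\in\g$, fill up $\Lambda^2W$, and the fields $X_\xi$, $\xi\in\D$, form a subspace $x\wedge W$ with $b(x,x)\ne0$.
\end{definition}

\begin{thm}\label{suslov}
For a system of Suslov type $S=\{x=0\}$. A multiplier exists on some open set if and only if
\begin{equation}\label{skew}
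(\xi,[\eta,\zeta])\quad\text{is skew-symmetric in all three arguments }\ \xi,\eta,\zeta\in\D .
\end{equation}
In this case the multipliers are the nonzero constant multiples of $x$. Near any point outside $S$ there are coordinates $y\in\D$ in which, after the substitution $d\tau=x\,dt$, the system becomes
$$
(y'',\eta)=-\partial_\eta v(y),\qquad \eta\in\D .
$$
\end{thm}

\begin{proof}
Write $X_u=X_{x\wedge u}=x\nabla u-u\nabla x$. Where $x=0$, these fields are all proportional to $\nabla x$. At a point $q$ with $x(q)\neq0$, those with $u(q)=0$ span $T_qQ$. Hence $S=\{x=0\}$.

We have $xX_{u\wedge w}=uX_w-wX_u$ and $X_ux=b(x,u)x-b(x,x)u$. Together with (\ref{bracket}) this gives
\begin{equation}\label{commute}
x[X_u,X_w]=(X_ux)X_w-(X_wx)X_u .
\end{equation}
Therefore the fields $X_\xi/x$ commute, and locally there are coordinates $y\in\D$ with $X_\xi=x\,\partial_\xi$.

Put $\rho=\ln|\N/x|$. By (\ref{commute}), equation (\ref{frame}) reads
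\begin{equation}\label{rho}
(\omega,\eta)X_\omega\rho-(\omega,\omega)X_\eta\rho=-(E(\omega),\eta).
\end{equation}
Condition (\ref{skew}) means that $E=0$. If it holds, then $\rho=0$ solves (\ref{rho}), and (\ref{red}) becomes $y'=\omega$, $(\omega',\eta)=-\partial_\eta v$.

Conversely, let $\rho$ solve (\ref{rho}). Summation over an orthonormal basis shows that $X_\eta\rho$ is constant for $\eta\in\D$. Here $\mathfrak k=\Lambda^2W$. The isotropy algebra of a point $q$ is $so(T_qQ)$, and $so(T_qQ)\cdot T_qQ=T_qQ$, so $\mathfrak k$ is the sum of this algebra and $[\mathfrak k,\mathfrak k]$. By Lemma \ref{character}(i), $\rho$ is constant. Then (\ref{rho}) gives $E=0$.
\end{proof}

\subsection*{The Suslov Problem}

For $Q=S^{n-1}$ and $x=q_n$ one can take $q_1,\dots,q_{n-1}$ as the coordinates $y$. Condition (\ref{skew}) says that the off-diagonal block of the inertia operator,
$$
\beta(a_1,a_2,a_3)=\langle\I(a_1\wedge E_n),a_2\wedge a_3\rangle,\qquad a_i\in\R^{n-1},
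$$
is a 3-form. The theorem of \cite{FeJo} is the case $\beta=0$, so there are $\binom{n-1}3$ additional parameters. By (\ref{commute}), the gyroscopic tensor of \cite{GNM} is the sum of a $\phi$-simple tensor and the traceless tensor defined by $\beta$. Thus the systems with $\beta\ne0$ have a multiplier without being $\phi$-simple.

If $\I\omega=I\omega+\omega I$ with a mass tensor $I$, then $\beta=\langle a_1\wedge IE_n,a_2\wedge a_3\rangle$, and this is a 3-form only when it vanishes. For such operators the hypothesis of \cite{FeJo} is therefore necessary.

\subsection*{The Chaplygin Sleigh}

Let $G=SE(k)$, $H=SO(k)$, $Q=\R^k$ and $x=q_1$. A marked point of the body can move only along the first axis of the body frame, and the body can rotate only in planes containing this axis. This is a $k$-dimensional Chaplygin sleigh (cf. \cite{FeZe}). Condition (\ref{skew}) holds, for instance, if the marked point is the mass center and the axis is a principal one. Since
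$$
X_{x\wedge1}=-\partial_1,\qquad X_{x\wedge q_j}=q_1\partial_j-q_j\partial_1,
$$
one can take $\frac12|q|^2,q_2,\dots,q_k$ as the coordinates $y$. For any central potential $v(|q|)$, the last $k-1$ of them are cyclic, and the reduced system is solvable by quadratures.

\section{Rigidity}

\begin{thm}\label{main}
Suppose that $\D$ generates $\g$ and that the system has a multiplier $\N$ on some open set. Then exactly one of the following holds.
\begin{itemize}
\item[(a)] $\Delta$ is a constant multiple of a character of $G$, so that $S=\emptyset$, and $X_\zeta\ln|\N|$ is constant for every $\zeta\in\g$. If $\h+[\g,\g]=\g$, then $\N$ is constant.
\item[(b)] The system is of Suslov type, condition {\rm(\ref{skew})} holds, and $\N$ is a constant multiple of $x$.
\end{itemize}
\end{thm}

The alternatives exclude each other, because in (b) we have $\h+[\g,\g]=\g$ and $x$ is not constant. The rest of the proof takes four steps.

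\subsection*{Complexification}

By Lemma \ref{character}, $\chi(\zeta)=X_\zeta\psi$ is a linear function on $\g$ that vanishes on $[\g,\g]$. Hence it is $\Ad$-invariant. It vanishes on a conjugate of $\h$, and so on $\h$.

Pull everything back to the universal covering of $G$. There $X_\zeta$ is a left-invariant field and
$$
\theta_\xi=\big(\xi,\,A(g)^{-1}(dg\,g^{-1}\bmod\h)\big).
$$
Let $G_\C$ be the simply connected complex group with the Lie algebra $\g_\C$. The same formulas define on $G_\C$ a holomorphic function $\Delta$ and meromorphic forms $\theta_\xi$. The form $d\psi$ continues as the left-invariant form $\chi$, and $d\phi$ as
$$
\sigma=\frac1{k-1}\Big(\frac{d\Delta}\Delta+\chi\Big).
$$
The real group maps to $G_\C$ as an immersed totally real submanifold of maximal dimension. So (\ref{form}) continues to the identity
\begin{equation}\label{cform}
L_{X_\omega}\theta_\omega+\sigma(X_\omega)\theta_\omega+\theta_{E(\omega)}=(\omega,\omega)\sigma,\qquad\omega\in\D_\C,
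\end{equation}
on the whole of $G_\C$.

Suppose first that $\Delta$ has no zeros on $G_\C$. For $g\in G_\C$ and $\zeta\in\g$, the function $z\mapsto\Delta(g\exp z\zeta)$ is a linear combination of terms $z^je^{\lambda z}$, where $\lambda$ runs over the eigenvalues of $\ad\zeta$ on $\Lambda^k\g_\C$. It has no zeros, so by Hadamard's factorization theorem it equals $\Delta(g)e^{\lambda z}$ for one such $\lambda$. Thus the continuous function $X_\zeta\Delta/\Delta$ takes finitely many values and is constant. It follows that $\Delta$ is a multiple of a character and that $X_\zeta\phi$ is constant. As with $\chi$, this constant vanishes for $\zeta\in\h+[\g,\g]$. This is case (a).

From now on $\Delta$ has a zero on $G_\C$. In view of Theorem \ref{suslov}, it remains to show that the system is of Suslov type.

\subsection*{The Singular Hypersurface}

The right-invariant distribution $\h_\C\cdot g$ defines a foliation of $G_\C$. Since $\h$ acts on $\g/\h$ by $m$-skew maps, $\Delta$ is constant on the leaves. The objects $X_\zeta$, $\theta_\xi$, $\sigma$ and the complexified metric $m$ descend to any local leaf space $M$. This is a $k$-dimensional complex manifold, and the $X_\zeta$ are Killing fields that span its tangent spaces.

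Choose $M$ near a smooth point of the hypersurface $\Sigma=\{\Delta=0\}$. If all the fields $X_\xi$, $\xi\in\D$, were tangent to $\Sigma$, then so would be all their brackets, which span $TM$. Hence, after moving the point and shrinking $M$, we have a basis $\xi_1,\dots,\xi_k$ of $\D$ and coordinates $(s,z_2,\dots,z_k)$ such that
$$
X_{\xi_1}=\partial_s,\qquad \Delta=s^\mu\cdot(\text{a nonvanishing function}),\qquad\mu\ge1 .
$$

The matrix of the forms $\theta_{\xi_i}$ is, up to a constant invertible matrix, the inverse of the matrix of the fields $X_{\xi_i}$. So it has a pole of some order $r\ge1$ along $\Sigma$. Write $\theta_\omega=s^{-r}\alpha_\omega$, where $\alpha_\omega$ is holomorphic and, for some $\omega$, does not vanish at all points of $\Sigma$. Also
$$
\sigma=\frac\mu{k-1}\,\frac{ds}s+(\text{a holomorphic form}).
$$
Multiply (\ref{cform}) by $s^{r+1}$ and put $s=0$. Only the first two terms survive, and we get
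$$
\Big(\frac\mu{k-1}-r\Big)(X_\omega s)\,\alpha_\omega=0\quad\text{at all points of }\Sigma .
$$
At a suitable point both $X_\omega s$ and $\alpha_\omega$ are nonzero linear functions of $\omega$, so their product is not identically zero. Therefore
\begin{equation}\label{order}
\mu=(k-1)r .
\end{equation}

The matrix of the fields $X_{\xi_i}$ has the form $\left(\begin{smallmatrix}1&*\\0&C\end{smallmatrix}\right)$, where $C$ has size $k-1$ and $\det C$ is $s^\mu$ times a nonvanishing function. The matrix $s^rC^{-1}$ is holomorphic, and by (\ref{order}) its determinant does not vanish. Hence its inverse $s^{-r}C$ is holomorphic too. We conclude that
\begin{equation}\label{normal}
X_\eta=f_\eta\,\partial_s+s^rZ_\eta,\qquad\eta\in\D_\C,
\end{equation}
with holomorphic functions $f_\eta$ and holomorphic fields $Z_\eta$ satisfying $Z_\eta s=0$.

\subsection*{The Isotropy Algebra}

Let $q\in\Sigma$, $T=T_qM$ and $e=\partial_s\in T$. By (\ref{normal}),
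$$
\D_q=\{\eta\in\D_\C\,\vert\,X_\eta(q)=0\}
$$
is a hyperplane in $\D_\C$. For $\eta\in\D_q$ the linearization of $X_\eta$ at $q$ is
$$
B_\eta(w)=df_\eta(w)\,e+d(s^r)(w)\,Z_\eta(q),\qquad w\in T .
$$
It is $m$-skew. If $\eta\ne0$, then $X_\eta$ does not vanish outside $\Sigma$, and so $B_\eta\ne0$, because a Killing field is determined by its 1-jet. A skew operator has even rank. Therefore $r=1$, and the image of $B_\eta$ is the plane $\Span\{e,Z_\eta(q)\}$. Under the identification $so(T)=\Lambda^2T$, the operator $B_\eta$ is a nonzero multiple of $e\wedge Z_\eta(q)$. Comparing dimensions, we see that
\begin{equation}\label{wedge}
\{B_\eta\,\vert\,\eta\in\D_q\}=e\wedge T
\end{equation}
and that $\eta\mapsto Z_\eta(q)$ is an isomorphism of $\D_q$ onto $\ker ds$.

We claim that $e\wedge T$ generates $so(T)$. For $k=2$ the two spaces coincide. Let $k\ge3$. For $\eta\neq0$ the form $ds$ vanishes on $\ker B_\eta=\{e,Z_\eta(q)\}^\perp$, so $\nabla s\in\Span\{e,Z_\eta(q)\}$. Using two independent vectors $Z_\eta(q)$, we find that $\nabla s$ is proportional to $e$. Since $ds(e)=1$, it follows that $m(e,e)\ne0$. For $w_1,w_2\perp e$ we have $[e\wedge w_1,e\wedge w_2]=\pm m(e,e)\,w_1\wedge w_2$, and the claim follows.

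If $g\in G_\C$ represents $q$, then the isotropy algebra at $q$ is $\Ad_g^{-1}\h_\C$, and $\Ad_g$ carries its representation on $T$ to that of $\h_\C$ on $\g_\C/\h_\C$. Hence $\h$ acts on $T_oQ$ as the full algebra $so(T_oQ)$. The curvature tensor is invariant under this algebra, so $Q$ has constant curvature. The fields $X_\zeta$, $\zeta\in\g$, form a space of dimension $k+\binom k2$, which is therefore all of $\Lambda^2W$.

\subsection*{The Constraints}

We regard $\D$ as a subspace of $\Lambda^2W$. The isotropy algebra of $o$ in $\Lambda^2W$ is $\Lambda^2W_o$, where $W_o=\{u\in W\,\vert\,u(o)=0\}$, and the gradient identifies it with $\Lambda^2T_oQ$. It is also the full stabilizer of the hyperplane $W_o$. Indeed, if $X_\zeta(o)\ne0$, then $(X_\zeta u)(o)\ne0$ for some $u\in W_o$.

The group $G_\C$ acts on $W_\C$. For a point $q\in M$ represented by $g$, put $W_q=g^{-1}(W_o)_\C$. By what was just said, the map $q\mapsto W_q$ is an immersion, and the isotropy algebra at $q$ is $\Lambda^2W_q\cong\Lambda^2T_qM$. So (\ref{wedge}) means that
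$$
\D_q=x_q\wedge W_q,\qquad 0\ne x_q\in W_q,\qquad q\in\Sigma .
$$
The subspace $\D_q$ determines $W_q$, and $\dim\Sigma=k-1\ge1$. Hence there are infinitely many distinct hyperplanes $\D_q\subset\D_\C$. The quadratic map $\xi\mapsto\xi\wedge\xi\in\Lambda^4W_\C$ vanishes on each of them, so it vanishes identically on $\D$.

Thus all elements of $\D$ are decomposable bivectors, and the corresponding planes in $W$ meet pairwise in lines. Such planes either have a common line or lie in a common 3-dimensional subspace $W'$. Since $\dim\D=k=\dim W-1$, either $\D=x\wedge W$, or $k=3$ and $\D=\Lambda^2W'$. (For $k=2$ every plane in $\Lambda^2W$ has the first form.) But $\Lambda^2W'$ is a proper subalgebra, and so is $x\wedge W$ when $b(x,x)=0$. As $\D$ generates $\g$, we must have $\D=x\wedge W$ with $b(x,x)\ne0$. This completes the proof of Theorem \ref{main}. \qed

\medskip

The metric $m$ cannot be omitted from the hypotheses. The fields $\partial_s$, $s\partial_{z_2},\dots,s\partial_{z_k}$ on $\R^k$ span a subspace $\D$ that generates a Heisenberg algebra $\g$. After division by $s$ they commute. So if $\D$ is orthogonal to $[\g,\g]$, then $\N=s$ is a multiplier, although $S=\{s=0\}$ is not empty and $\g$ is nilpotent.

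\subsection*{Compact Groups}

For compact $G$ the subspace $\D$ need not generate $\g$.

\begin{cor}\label{compact}
Let $G$ be compact, let $\D$ be any complement to $\h$, and suppose that there is a multiplier $\N$ on some open set. Then one of the following holds.
\begin{itemize}
\item[(a)] $\Delta$ is constant, so the fields $X_\xi$, $\xi\in\D$, parallelize $Q$. If $H^1(Q,\R)=0$, or if $\N$ is defined on all of $Q$, then $\N$ is constant.
\item[(b)] $Q$ is $S^k$ or $\R P^k$, the system is of Suslov type, and {\rm(\ref{skew})} holds.
\end{itemize}
\end{cor}

\begin{proof}
Take $m$ Riemannian, and let $G'$ be the connected Lie subgroup whose Lie algebra is generated by $\D$. Its orbit through $o$ is open. An open orbit of a group of isometries contains balls of a fixed radius about all its points, so it is also closed. Hence $Q=(H\cap G')\backslash G'$. Replacing $G$ by $G'$ does not change (\ref{red}), and we may apply Theorem \ref{main} to $G'$.

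In case (a) of that theorem, $d\ln|\Delta|$ is a $G'$-invariant form on $Q$, and $d\ln|\N|$ extends to a closed $G'$-invariant form. An exact form on a compact manifold has a zero, so an invariant exact form vanishes. This gives (a).

In case (b), $\Lambda^2W$ lies in the Lie algebra of the compact isometry group of $Q$, so $K>0$. A compact connected Riemannian $k$-manifold with an isometry group of dimension $k(k+1)/2$ is $S^k$ or $\R P^k$ \cite[Ch.~II, Theorem 3.1]{Ko}.
\end{proof}

For example, let $G$ be compact and let $Q$ have nonzero Euler characteristic and be neither a sphere nor a real projective space. This covers all complex Grassmannians and flag manifolds other than $\C P^1$. Then no choice of the constraints and the inertia operator admits a multiplier, even locally.

\section{Rigid Body with Arbitrary Constraints}

Let $G=SO(n)$, $H=SO(n-1)$, $n\ge3$. Then $Q=S^{n-1}\subset\R^n$ and $X_\xi(q)=-\xi q$. The Euclidean product and its bilinear extension to $\C^n$ are denoted by $\langle\cdot,\cdot\rangle$.

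A 7-dimensional subspace $\D\subset so(8)$ is called {\it Clifford} if $\xi^2=-f(\xi)\,\mathrm{Id}$ on $\D$ for a positive definite quadratic form $f$. The left multiplications by imaginary octonions give an example. The corresponding fields $X_\xi$ form the parallelism of $S^7$ studied by Cartan and Schouten \cite{CS}.

\begin{thm}\label{body}
Let $\D$ be any complement to $so(n-1)$ in $so(n)$, and let $\I$ be any inertia operator. A multiplier exists on some open set exactly in the following cases.
\begin{itemize}
\item[(i)] $\D=x\wedge\R^n$ for some $x\in\R^n$, and {\rm(\ref{skew})} holds.
\item[(ii)] $n=4$ and $\D$ is an ideal of $so(4)$, so the constraints are holonomic.
\item[(iii)] $n=8$, $\D$ is Clifford, the kinetic energy restricted to $\D$ is a multiple of $f$, and {\rm(\ref{skew})} holds.
\end{itemize}
Up to a constant factor, $\N=\langle x,q\rangle$ in case {\rm(i)} and $\N=1$ in cases {\rm(ii)} and {\rm(iii)}.
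\end{thm}

\begin{proof}
Case (i) admits a multiplier by Theorem \ref{suslov}. In case (ii) we have $c(\xi,\eta)=[\xi,\eta]$, so $\N=1$ satisfies (\ref{frame}). Case (iii) is checked in the last step below.

Suppose that there is a multiplier and that we are not in case (i). By Corollary \ref{compact}, $\Delta$ and $\N$ are constant and $S^{n-1}$ is parallelizable. The only parallelizable spheres are $S^1$, $S^3$ and $S^7$ \cite{BoMi}, so $n=4$ or $n=8$. The homogeneous polynomial $\det(\xi_1q,\dots,\xi_{n-1}q,q)$ is a nonzero constant on the sphere, so it is a nonzero multiple of $\langle q,q\rangle^{n/2}$. Therefore
\begin{equation}\label{null}
0\ne\zeta\in\D_\C,\quad q\in\C^n,\quad\zeta q=0\quad\Longrightarrow\quad\langle q,q\rangle=0 .
\end{equation}
In particular, the nonzero elements of $\D$ are invertible.

Fix independent $\xi,\eta\in\D$. Let $L\subset\D$ be their orthogonal complement and $\gamma$ the orthogonal projection of $[\xi,\eta]$ to $\D$, both with respect to $(\cdot,\cdot)$. Put
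$$
Y=[\xi,\eta]-\gamma,\qquad z(q)=c_q(\xi,\eta)-\gamma .
$$
Then $Yq=z(q)q$, and (\ref{frame}) with constant $\phi$ shows that $z(q)\in L$. Differentiating, we obtain $(Y-z(q))w=dz(w)\,q$ for $w\perp q$. Hence
\begin{equation}\label{rank}
\rank(Y-z(q))=\rank dz_q\le\dim L=n-3,
\end{equation}
and this rank is even.

\smallskip
{\it The case $n=4$.} By (\ref{rank}), $Y=z(q)\in\D$. So $\D$ is a 3-dimensional subalgebra of $so(4)$. Such a subalgebra is either an ideal or a conjugate of $so(3)$. The second possibility contradicts (\ref{null}), and we are in case (ii).

\smallskip
{\it The case $n=8$: the subspace $\D$ is Clifford.} If $\D$ were a subalgebra, then $S^7$ would be a Lie group, which it is not. So $[\xi,\eta]\notin\D$ for a dense set of pairs. For such a pair the map $z$ is not constant.

By (\ref{rank}), the kernel of $Y-z(q)$ has dimension at least 4. If $z(q)\ne z(q')$, the two kernels meet only in zero, since $z(q)-z(q')$ is invertible. So all the kernels have dimension exactly 4, and $\rank dz=4$. Consequently the algebraic cone
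$$
\{(\lambda,\zeta)\in\C\times L_\C\,\vert\,\rank(\lambda Y-\zeta)\le4\}
$$
has dimension at least 5. Its section $\lambda=0$ has dimension at least 4, so it contains a hypersurface of the 5-dimensional space $L_\C$.

Let $\zeta\ne0$ lie on this hypersurface. Its kernel has dimension at least 4 and is isotropic by (\ref{null}). Hence $\operatorname{im}\zeta=(\ker\zeta)^\perp=\ker\zeta$, that is, $\zeta^2=0$. Thus the entries of $\zeta^2$, which are real quadratic forms on $L$, have a nonconstant greatest common divisor. This divisor is real. It has no real zeros except the origin, because $\tr\zeta^2<0$ for real $\zeta\ne0$. So it has degree 2, and all the matrices $\zeta^2$, $\zeta\in L$, are proportional to one another.

This holds for a dense set of 5-dimensional subspaces $L\subset\D$, and by continuity for all of them. Therefore $\zeta^2=-f(\zeta)P$ on $\D$, with a positive definite form $f$ and a fixed positive definite symmetric matrix $P$. The matrix $P$ commutes with $\D$. An eigenspace of $P$ that contains a vector $q\neq 0$ therefore contains $\D q=q^\perp$. So $P$ is scalar and $\D$ is Clifford.

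\smallskip
{\it The case $n=8$: the inertia operator.} Let $\D$ be Clifford, and write $(\xi,\eta)=f(J\xi,\eta)$ on $\D$. On the unit sphere $\langle\xi q,\eta q\rangle=f(\xi,\eta)$. Hence $\theta_\xi$ is dual to the Killing field $X_{J\xi}$ in the round metric, and (\ref{form}) with constant $\phi$ is equivalent to
\begin{equation}\label{last}
[\omega,J\omega]+JE(\omega)=0,\qquad\omega\in\D .
\end{equation}
Take an $f$-orthonormal basis $\xi_i$ of $\D$. A product of three distinct $\xi_i$ anticommutes with a fourth, so it has zero trace. It follows that $[\D,\D]$ is orthogonal to $\D$ for the trace form. Thus (\ref{last}) holds if and only if $E=0$ and $[\omega,J\omega]=0$ for all $\omega$.

If $\omega'$ is the component of $J\omega$ that is $f$-orthogonal to $\omega$, then $[\omega,J\omega]=2\omega\omega'$. For $\omega\neq0$ this vanishes only when $\omega'=0$. So (\ref{last}) holds if and only if $E=0$ and $J$ is scalar, which are the conditions in (iii).
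\end{proof}

Theorem \ref{body} settles alternative (a) of Corollary \ref{compact} for the spheres $SO(n-1)\backslash SO(n)$. For other parallelizable homogeneous spaces we have not classified the systems with a constant multiplier, that is, those that are Hamiltonian without a change of time.

\begin{thebibliography}{99}

\bibitem{BM} M. Belrhazi, T. Mestdag, Projective geodesic extensions by conformal modifications in nonholonomic mechanics, arXiv:2509.15863.

\bibitem{BKM} A. V. Borisov, A. A. Kilin, I. S. Mamaev, Hamiltonicity and integrability of the Suslov problem, Regul. Chaotic Dyn. 16 (2011), 104--116.

\bibitem{BoMi} R. Bott, J. Milnor, On the parallelizability of the spheres, Bull. Amer. Math. Soc. 64 (1958), 87--89.

\bibitem{CCLM} F. Cantrijn, J. Cort\'es, M. de Le\'on, D. Mart\'{\i}n de Diego, On the geometry of generalized Chaplygin systems, Math. Proc. Cambridge Philos. Soc. 132 (2002), 323--351.

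\bibitem{CS} \'E. Cartan, J. A. Schouten, On Riemannian geometries admitting an absolute parallelism, Proc. Akad. Wetensch. Amsterdam 29 (1926), 933--946.

\bibitem{Ch} S. A. Chaplygin, On the theory of motion of nonholonomic systems. The reducing-multiplier theorem, Mat. Sb. 28 (1911); English translation: Regul. Chaotic Dyn. 13 (2008), 369--376.

\bibitem{DGJ} V. Dragovi\'c, B. Gaji\'c, B. Jovanovi\'c, Gyroscopic Chaplygin systems and integrable magnetic flows on spheres, J. Nonlinear Sci. 33 (2023); arXiv:2110.09938.

\bibitem{FeJo} Yu. N. Fedorov, B. Jovanovi\'c, Quasi-Chaplygin systems and nonholonimic rigid body dynamics, Lett. Math. Phys. 76 (2006), 215--230; arXiv:math-ph/0510088.

\bibitem{FeKo} Yu. N. Fedorov, V. V. Kozlov, Various aspects of $n$-dimensional rigid body dynamics, Amer. Math. Soc. Transl. Ser. 2, 168 (1995), 141--171.

\bibitem{FeZe} Yu. N. Fedorov, D. V. Zenkov, Discrete nonholonomic LL systems on Lie groups, Nonlinearity 18 (2005); arXiv:math/0409415.

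\bibitem{FMB} O. E. Fernandez, T. Mestdag, A. M. Bloch, A generalization of Chaplygin's reducibility theorem, Regul. Chaotic Dyn. 14 (2009); arXiv:0909.4018.

\bibitem{GN} L. C. Garc\'{\i}a-Naranjo, Generalisation of Chaplygin's reducing multiplier theorem with an application to multi-dimensional nonholonomic dynamics, J. Phys. A 52 (2019); arXiv:1805.06393.

\bibitem{GNM} L. C. Garc\'{\i}a-Naranjo, J. C. Marrero, The geometry of nonholonomic Chaplygin systems revisited, Nonlinearity 33 (2020); arXiv:1812.01422.

\bibitem{Ko} S. Kobayashi, Transformation Groups in Differential Geometry, Springer, 1972.

\bibitem{Ts} A. V. Tsiganov, On novel Hamiltonian description of the nonholonomic Suslov problem, arXiv:2505.19594.

\end{thebibliography}

\end{document}
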